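\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\nw}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Two-parameter bar monomials and positivity]{Two-parameter bar monomials and positivity for interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral forms of the symmetric and nonsymmetric interpolation Macdonald polynomials are polynomials in $q-1$, $t-1$, $x_1-1,\dots,x_n-1$ with nonnegative integer coefficients. The terms of lowest order give the Knop--Sahi positivity conjecture for interpolation Jack polynomials. That conjecture was proved by Naqvi, Sahi and Sergel, who asked for a two-parameter extension of their results. Our positivity holds in the basis of products of $q$-shifted factorials, which is the best possible product basis, and this sharpens the Jack case as well. The direct analogue of the positivity of bar monomials turns out to be false. We replace ordinary monomials by the standard basis of an affine Hecke module, and give a positive formula for this basis in terms of an operation on compositions that we call a \emph{traverse}.
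\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The interpolation Macdonald polynomials of Knop \cite{Kn1} and Sahi \cite{Sa} are inhomogeneous polynomials in $x=(x_1,\dots,x_n)$ that depend on two parameters $q,t$ and are defined by vanishing conditions. There is a symmetric family, indexed by partitions $\lambda\in\N^n$, and a nonsymmetric family, indexed by compositions $\eta\in\N^n$. We write $J_\lambda$ and $F_\eta$ for their integral forms, normalized as in \S\ref{sec:prel}.

As $q,t\to1$ these degenerate to the interpolation Jack polynomials $J^{r\delta}_\lambda$ and $F^{r\delta}_\eta$. Knop and Sahi \cite[Conjecture 7]{KS1} conjectured that the suitably scaled monomial coefficients of $J_\lambda^{r\delta}$ lie in $\N[\alpha]$, where $\alpha=1/r$. Naqvi, Sahi and Sergel \cite{NSS} proved this conjecture and its nonsymmetric analogue, and posed the problem of extending their results to the Macdonald setting. In this paper we give such an extension for each of their four main theorems.

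Put $R=\N[q-1,t-1]$. Let $R_d\subseteq R$ consist of the elements whose monomials in $q-1,t-1$ all have total degree at least $d$. We expand in the \emph{Newton basis}
\[
\nw{x}^\gamma=\prod_{i=1}^n\nw{x_i}_{\gamma_i}\quad(\gamma\in\N^n),\qquad\text{where }\nw{z}_j=(z-1)(qz-1)\cdots(q^{j-1}z-1).
\]

\begin{letterthm}\label{thm:A}
The coefficient of $\nw{x}^\gamma$ in $J_\lambda$ belongs to $R_{2|\lambda|-|\gamma|}$.
\end{letterthm}

\begin{letterthm}\label{thm:B}
The coefficient of $\nw{x}^\gamma$ in $F_\eta$ belongs to $R_{2|\eta|-|\gamma|}$.
\end{letterthm}

Each $\nw{x}^\gamma$ has nonnegative integer coefficients as a polynomial in $q-1$ and the $x_i-1$. In particular,
\[
J_\lambda,\ F_\eta\ \in\ \N[q-1,\ t-1,\ x_1-1,\dots,x_n-1].
\]
The main theorems of \cite{NSS} are the assertion that the terms of lowest order in these expansions are nonnegative.

The proof in \cite{NSS} rests on the positivity of \emph{bar monomials}, which are the lifts of ordinary monomials that satisfy the lower vanishing conditions. With two parameters these lifts are no longer positive (Proposition \ref{prop:fail}). We use a different deformation $B_\eta$, defined in \S\ref{sec:bar} by a recursion in the affine Hecke algebra. The $B_\eta$ still satisfy the lower vanishing conditions, and we call them \emph{two-parameter bar monomials}. Both $J_\lambda$ and $F_\eta$ are $R$-linear combinations of them, and Theorems \ref{thm:A} and \ref{thm:B} follow from the next result.

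\begin{letterthm}\label{thm:C}
The coefficient of $\nw{x}^\gamma$ in $B_\eta$ belongs to $R_{|\eta|-|\gamma|}$.
\end{letterthm}

This in turn comes from an explicit formula. Draw a composition $\eta\ne0$ with $\eta_i$ boxes in row $i$, and with row $1$ on top. Let $m$ be its largest part and let $k$ be the least index with $\eta_k=m$. List the cells $(i,j)$ with $1\le i\le n$ and $j\geq1$ column by column from the left, reading each column from bottom to top. A \emph{traverse} of $\eta$ is one run of the following procedure.

\begin{quote}\itshape
Empty row $k$. Walk along the list from $(n,1)$ to $(k,m)$, adding one box to row $k$ at every change of column. At each cell $(i,j)$ that is not a box of the original $\eta$, compare the current lengths of rows $k$ and $i$. If row $k$ is strictly longer, choose whether or not to \emph{swap} the two rows. Otherwise do nothing, and call the cell \emph{blocked}.
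\end{quote}

The result is a composition of size $|\eta|-1$. The \emph{weight} of a traverse with $s$ swaps and $p$ blocked cells is
\begin{equation}\label{eq:wt}
q^{m-1}t^{p}x_k-1\quad\text{if }s=0,\qquad\qquad q^{m-1}t^{p}(t-1)^s\,x_k\quad\text{if }s>0.
\end{equation}
A \emph{game} on $\eta$ is a sequence $G$ of $|\eta|$ successive traverses leading from $\eta$ to $0$. Its weight $w(G)$ is the product of the weights of these traverses.

\begin{letterthm}\label{thm:D}
We have $B_\eta=\sum_G w(G)$, where $G$ runs over the games on $\eta$.
\end{letterthm}

Traverses with at most one swap are the \emph{glissades} of \cite{NSS}, and the others disappear in the Jack limit. In that limit $\nw{x}^\gamma$ becomes the product of rising factorials $(y)_\gamma=\prod_i y_i(y_i+1)\cdots(y_i+\gamma_i-1)$. We obtain the following refinement of \cite[Theorems A--C]{NSS}, which concern the monomials $y^\gamma$ in place of $(y)_\gamma$.

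\begin{lettercor}\label{cor:E}
The coefficient of $(y)_\gamma$ in $J^{r\delta}_\lambda(y)$ lies in $\alpha^{|\gamma|-|\lambda|}\N[\alpha]$, and its coefficient in $F^{r\delta}_\eta(y)$ lies in $\alpha^{|\gamma|-|\eta|}\N[\alpha]$. Its coefficient in the bar monomial $y^{\underline\eta}$ of \cite{NSS} is a polynomial in $\N[r]$ of degree at most $|\eta|-|\gamma|$.
\end{lettercor}

\subsection{Examples}
For $n=2$ the first few polynomials $B_\eta$ are
\begin{gather*}
B_{01}=x_2-1,\qquad B_{10}=tx_1-1,\qquad B_{11}=(x_1-1)(x_2-1),\\
B_{02}=(qtx_2-1)B_{01},\qquad B_{20}=(qtx_1-1)B_{10}+qt(t-1)x_1B_{01}.
\end{gather*}
In terms of these,
\begin{align*}
J_{20}&=(t-1)\big[(qt-1)(B_{20}+tB_{02})+qt(t^2-1)B_{11}\big],\\
F_{20}&=(qt-1)\big[(q^2t-1)B_{20}+q^2t(t-1)B_{02}\big]+qt(t-1)(q^2t^2-1)B_{11}.
\end{align*}

The composition $(3,0,0)$ has the following seven traverses.
\[
\begin{array}{c|ccccccc}
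\text{swaps at}&\text{none}&(2,3)&(3,3)&(2,2)&(3,2)&(2,2),(3,3)&(3,2),(2,3)\\\hline
\text{result}&200&020&002&110&101&011&011\\
p&2&2&3&3&4&3&4
\end{array}
\]
The last two have no counterpart in the Jack case. Together the seven give
\[
B_{300}=(q^2t^2x_1-1)B_{200}+q^2t^2(t-1)x_1\big[B_{020}+tB_{002}+tB_{110}+t^2B_{101}+t(t^2-1)B_{011}\big].
\]

\subsection{Discussion of the proof}
The polynomials $F_\eta$ are generated from $1$ by the Hecke operators $T_i$ and a raising operator $\Phi$, as we recall in \S\ref{sec:prel}. These operators do not preserve positivity in the variables $x_i-1$. In \S\ref{sec:bar} we construct the polynomials $B_\eta$, on which they do act with coefficients in $R$. This reduces Theorems \ref{thm:A} and \ref{thm:B} to Theorem \ref{thm:C}.

The main step is the transition formula in \S\ref{sec:trans}. The idea is to write $B_\eta$ as a word in $\Phi$ and the operators $\Tb_i=tT_i^{-1}$, applied to $1$, and to expand only the innermost factor $\Phi1=x_n-1$. Moving $x_n$ to the left changes $\Tb_i$ into $T_i$ along one strand of the word. This strand can be slid past all the others, after which it acts positively on the $B_\gamma$. Traverses are the terms of that action.

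In \S\ref{sec:jack} we pass to the Jack limit. We also show there that the normalization and the Newton basis cannot be improved.

\subsection{Related results and open problems}
The outline of our argument, from bar monomials to games to a one-step transition formula at a critical box, follows \cite{NSS}. Corollary \ref{cor:E} is not stated there, although the argument of \S\ref{sec:PfC} can also be applied to their formula. Standard bases of affine parabolic modules were related to nonsymmetric Macdonald polynomials by Knop \cite{Kn3} and Ion \cite{Ion}, and our swaps are akin to the folds in the alcove walks of Ram and Yip \cite{RY}. The recursion and the symmetrization in \S\ref{sec:expand} are forms of those in \cite{Kn1,Kn2,KS2,Sa}, where integrality was proved. The use of $q-1$ and $t-1$ as positive variables appears in work of Ben Dali--D'Adderio \cite{BD} and Chen--Sahi \cite{CS}.

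Okounkov's tableau formula \cite{Ok1} shows that $J_\lambda$ takes positive values when $q,t,x_i>1$, but its weights are rational functions. Ben Dali and Williams \cite{BW1} gave a formula in terms of signed multiline queues, which proves integrality but has terms of both signs. In \cite[\S2.3]{BW2} they show, for partitions with distinct parts, that summing over the signs in one layer gives weights that are positive in the parameter range corresponding to ours. They use this at $q=1$ to construct a Markov chain. Their method may well lead to another proof of a form of Theorem \ref{thm:A}. To our knowledge none of Theorems \ref{thm:A}--\ref{thm:D} has appeared before.

We leave three questions open. First, we do not prove Sahi's conjecture on the positivity of integral binomial coefficients; see \cite[\S5.3]{NSS}, \cite{CS}, and the stronger conjecture in \cite{AF}. It concerns values at the interpolation nodes, which lie outside our region $x_i>1$. Second, one can ask for an analogue of Theorem \ref{thm:A} in the opposite range, with the variables $q^{-1}-1$, $t^{-1}-1$ and $1-x_i$. Our method does not give this, since the leading terms of $B_{20}$ have opposite signs when $t<1$. Third, we have no result for Okounkov's polynomials of type $BC$ \cite{Ok2}.

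\section{Preliminaries}\label{sec:prel}

We work over $\mathbb{Q}(q,t)$. For $\gamma\in\N^n$ let $\gamma^+$ be its decreasing rearrangement. An \emph{inversion} of $\gamma$ is a pair $i<j$ with $\gamma_i>\gamma_j$. Define the \emph{node} $\ol\gamma$ by
\[
\ol\gamma_i=q^{-\gamma_i}t^{-\rho_i(\gamma)},\qquad \rho_i(\gamma)=\#\{j:\gamma_j<\gamma_i\}+\#\{j>i:\gamma_j=\gamma_i\}.
\]
To obtain our conventions from those of \cite{Kn1}, first invert both parameters there and then put $z_i=t^{n-1}x_i$. We also set
\[
\kappa_\gamma=q^{\sum_i\binom{\gamma_i}{2}}\,t^{L(\gamma)},\qquad L(\gamma)=\sum_{i<j}|\gamma_i-\gamma_j|-\#\{i<j:\gamma_i<\gamma_j\}.
\]
The \emph{arm} and \emph{leg} of a box $(i,j)$ of $\gamma$ are $a_\gamma(i,j)=\gamma_i-j$ and
\[
l_\gamma(i,j)=\#\{h>i:j\le\gamma_h\le\gamma_i\}+\#\{h<i:j\le\gamma_h+1\le\gamma_i\}.
\]

\subsection{Symmetric polynomials}

\begin{thm}[{\cite[Theorems 2.3, 2.4]{Kn1}, \cite{Sa}}]\label{thm:P}
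Let $\lambda$ be a partition. The symmetric polynomials of degree at most $|\lambda|$ that vanish at $\ol\mu$ for all partitions $\mu\ne\lambda$ with $|\mu|\le|\lambda|$ form a line. Its nonzero elements contain the monomial $x^\lambda$.
\end{thm}

Let $P_\lambda$ be the element of this line in which $x^\lambda$ has coefficient $\kappa_\lambda$. Its integral form is
\[
J_\lambda=c_\lambda P_\lambda,\qquad c_\lambda=\prod_{b\in\lambda}\big(q^{a_\lambda(b)}t^{l_\lambda(b)+1}-1\big).
\]

\subsection{Nonsymmetric polynomials}
For a partition $\lambda$, let $\mathcal L_\lambda$ be the span of the monomials $x^\gamma$ such that either $|\gamma|<|\lambda|$, or $|\gamma|=|\lambda|$ and $\gamma^+$ is strictly below $\lambda$ in dominance order.

\begin{thm}[{\cite[Theorems 2.2, 2.4, 3.11]{Kn1}, \cite{Sa}}]\label{thm:E}
A polynomial of degree at most $d$ can be assigned arbitrary values at the nodes $\ol\gamma$ with $|\gamma|\le d$, and is determined by them. For each $\eta\in\N^n$ there is a unique polynomial $E_\eta$ of degree $|\eta|$ in which $x^\eta$ has coefficient $\kappa_\eta$ and which vanishes at $\ol\gamma$ for all $\gamma\ne\eta$ with $|\gamma|\le|\eta|$. Modulo $\mathcal L_{\eta^+}$, the difference $E_\eta-\kappa_\eta x^\eta$ is a combination of monomials $x^\gamma$ with $\gamma$ a rearrangement of $\eta$ having fewer inversions.
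\end{thm}

The integral form of $E_\eta$ is
\[
F_\eta=d_\eta E_\eta,\qquad d_\eta=\prod_{b\in\eta}\big(q^{a_\eta(b)+1}t^{l_\eta(b)+1}-1\big).
\]

\subsection{Intertwiners and recursion}
Let $s_i$ be the transposition of $i$ and $i+1$, acting on compositions and on polynomials. Define
\begin{gather*}
T_if=\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}\,f+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_if,\qquad \Tb_i=T_i-(t-1),\\
\Delta f=f(qx_n,x_1,\dots,x_{n-1}),\qquad \Phi=(x_n-1)\Delta .
\end{gather*}
On compositions we write $\Phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1)$. The $T_i$ satisfy the braid relations and $T_i\Tb_i=t$; see \cite[\S3]{Kn1}. Thus $T_w$ and $\Tb_w$ are defined for $w\in S_n$ by means of reduced words. We have $T_if=tf$ if and only if $s_if=f$. The following identities are immediate from the definitions:
\begin{gather}
\Phi T_{i+1}=T_i\Phi\quad(1\le i\le n-2),\qquad \Phi^2T_1=T_{n-1}\Phi^2,\label{eq:aff}\\
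\Tb_ix_{i+1}=x_iT_i,\qquad T_ix_j=x_jT_i\ \ (j\ne i,i+1),\qquad \Phi x_{j+1}=x_j\Phi,\qquad \Phi x_1=qx_n\Phi.\label{eq:x}
\end{gather}
The relations \eqref{eq:aff} also hold with $\Tb$ in place of $T$. Each $T_i$ preserves $\mathcal L_\lambda$, and for $\gamma^+=\lambda$ we have, modulo $\mathcal L_\lambda$,
\begin{equation}\label{eq:mon}
T_ix^\gamma\equiv
\begin{cases}
tx^{s_i\gamma}+(t-1)x^\gamma&\text{if }\gamma_i<\gamma_{i+1},\\
tx^\gamma&\text{if }\gamma_i=\gamma_{i+1},\\
x^{s_i\gamma}&\text{if }\gamma_i>\gamma_{i+1}.
\end{cases}
\end{equation}

Put $z=\ol\gamma_i/\ol\gamma_{i+1}$. If $\gamma_i\neq\gamma_{i+1}$ then $s_i\ol\gamma=\ol{s_i\gamma}$, and otherwise $z=1/t$. In both cases
\begin{equation}\label{eq:evT}
(T_if)(\ol\gamma)=\frac{1-t}{z-1}f(\ol\gamma)+\frac{tz-1}{z-1}f(\ol{s_i\gamma}).
\end{equation}
Since $\ol{\Phi\gamma}=(\ol\gamma_2,\dots,\ol\gamma_n,\ol\gamma_1/q)$, and $\ol\gamma_n=1$ when $\gamma_n=0$, we also have
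\begin{equation}\label{eq:evPhi}
(\Phi f)(\ol{\Phi\gamma})=(\ol\gamma_1/q-1)f(\ol\gamma),\qquad (\Phi f)(\ol\gamma)=0\ \text{ if }\gamma_n=0.
\end{equation}

The next result is due to Knop and Sahi. We include the proof in order to fix the constants.

\begin{prop}\label{prop:rec}
We have $E_{\Phi\eta}=\Phi E_\eta$. If $\eta_i=\eta_{i+1}$ then $T_iE_\eta=tE_\eta$. If $\eta_i<\eta_{i+1}$ then
\[
E_{s_i\eta}=\Big(T_i+\frac{t-1}{z-1}\Big)E_\eta,\qquad z=\ol\eta_i/\ol\eta_{i+1}.
\]
\end{prop}

\begin{proof}
If $\eta_i=\eta_{i+1}$, then by \eqref{eq:evT} the polynomial $T_iE_\eta-tE_\eta$ vanishes at all $\ol\gamma$ with $|\gamma|\le|\eta|$, so it is zero. In each of the other two identities, the right side has the required degree and, by \eqref{eq:evPhi} or \eqref{eq:evT}, the required zeros. The coefficient of $x^{\Phi\eta}$ in $\Phi E_\eta$ is $q^{\eta_1}\kappa_\eta$. This equals $\kappa_{\Phi\eta}$ because $L(\Phi\eta)=L(\eta)$. By Theorem \ref{thm:E} and \eqref{eq:mon}, the coefficient of $x^{s_i\eta}$ on the right side of the last identity is $t\kappa_\eta=\kappa_{s_i\eta}$.
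\end{proof}

\section{Bar monomials}\label{sec:bar}

\subsection{The two-parameter bar monomials}

\begin{prop}\label{prop:B}
There is a unique family of polynomials $B_\eta$, $\eta\in\N^n$, such that
\begin{equation}\label{eq:B}
B_0=1,\qquad B_{\Phi\eta}=\Phi B_\eta,\qquad B_{s_i\eta}=\Tb_iB_\eta\ \text{ whenever }\eta_i\le\eta_{i+1}.
\end{equation}
\end{prop}

\begin{proof}
A nonzero composition either is obtained by some $s_i$ from one with fewer inversions, or is weakly increasing and hence of the form $\Phi\zeta$. This proves uniqueness.

For existence, suppose that the family has been constructed for all sizes less than $d$, where $d\geq1$. For $|\eta|=d$ and $\eta_n>0$ put $B'_\eta=\Phi B_{\Phi^{-1}\eta}$. We claim that
\begin{equation}\label{eq:Bprime}
B'_\eta=\Tb_iB'_{s_i\eta}\qquad\text{if }\eta_n>0\text{ and }\eta_i\ge\eta_{i+1}.
\end{equation}
If $i\le n-2$, then $\zeta=\Phi^{-1}\eta$ satisfies $\zeta_{i+1}\geq\zeta_{i+2}$, so $B_\zeta=\Tb_{i+1}B_{s_{i+1}\zeta}$. Applying $\Phi$ and using \eqref{eq:aff} gives the claim. If $i=n-1$, then $\eta=\Phi^2\xi$ with $\xi\in\N^n$ and $\xi_1\ge\xi_2$, and we apply $\Phi^2$ to $B_\xi=\Tb_1B_{s_1\xi}$.

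Now let $\mu$ be weakly increasing of size $d$. By \eqref{eq:Bprime}, $B'_\mu$ is fixed by $\Tb_i$ whenever $s_i\mu=\mu$. Hence $\Tb_wB'_\mu$ depends only on $w\mu$, and we call it $B_{w\mu}$. If $\eta_i\le\eta_{i+1}$, we can write $\eta=w\mu$ with $w^{-1}(i)<w^{-1}(i+1)$. Then $\Tb_{s_iw}=\Tb_i\Tb_w$, which gives the last relation in \eqref{eq:B}. Finally, \eqref{eq:Bprime} and induction on the number of inversions show that $B_\eta=B'_\eta$ whenever $\eta_n>0$.
\end{proof}

From \eqref{eq:B}, $T_i=\Tb_i+(t-1)$ and $T_i\Tb_i=t$ we obtain
\begin{equation}\label{eq:TB}
T_iB_\eta=
\begin{cases}
B_{s_i\eta}+(t-1)B_\eta&\text{if }\eta_i<\eta_{i+1},\\
tB_{s_i\eta}&\text{if }\eta_i\ge\eta_{i+1}.
\end{cases}
\end{equation}

Let $\mathcal V_d$ be the space of polynomials of degree at most $d$ that vanish at all $\ol\gamma$ with $|\gamma|<d$. By \eqref{eq:evT} and \eqref{eq:evPhi}, each $T_i$ preserves $\mathcal V_d$ and $\Phi$ maps it into $\mathcal V_{d+1}$. Therefore
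\begin{equation}\label{eq:van}
B_\eta\in\mathcal V_{|\eta|}.
\end{equation}

\subsection{Expansions of interpolation polynomials}\label{sec:expand}
Write $A_j=T_jT_{j+1}\cdots T_{n-1}\Phi$, so that $A_n=\Phi$.

\begin{prop}\label{prop:F}
Suppose $\eta\ne0$, and let $\eta_p$ be its last nonzero part. Put
\[
\eta^\circ=(\eta_p-1,\eta_1,\dots,\eta_{p-1},0,\dots,0),\qquad z=q^{\eta_p}t^{l_\eta(p,1)+1}.
\]
Then
\[
F_\eta=\Big[(z-1)A_p+(t-1)\sum_{j>p}A_j\Big]F_{\eta^\circ}.
\]
\end{prop}

\begin{proof}
For $p\le j\le n$, let $\eta^{(j)}$ be obtained from $\eta$ by moving the part $\eta_p$ to position $j$. Put $v_j=A_jE_{\eta^\circ}$ and $z_j=t^{j-p}z$. We show by downward induction on $j$ that
\begin{equation}\label{eq:tel}
E_{\eta^{(j)}}=v_j+\frac{t-1}{z_j-1}\sum_{h>j}v_h .
\end{equation}
For $j=n$ this holds because $\eta^{(n)}=\Phi\eta^\circ$. Let $j<n$ and $\zeta=\eta^{(j+1)}$. Then $\rho_j(\zeta)=n-j-1$ and $\rho_{j+1}(\zeta)=l_\eta(p,1)+n-p$, so that $\ol\zeta_j/\ol\zeta_{j+1}=z_j$. By Proposition \ref{prop:rec},
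\[
E_{\eta^{(j)}}=\Big(T_j+\frac{t-1}{z_j-1}\Big)E_\zeta .
\]
We have $T_jv_{j+1}=v_j$. If $h\geq j+2$, then $T_j$ commutes with $T_h\cdots T_{n-1}$, and the parts of $\eta^{(n)}$ in positions $j$ and $j+1$ are both zero. Hence $T_jv_h=tv_h$. Since
\[
t+\frac{t-1}{z_j-1}=\frac{z_{j+1}-1}{z_j-1},
\]
the formula \eqref{eq:tel} for $j+1$ implies the one for $j$.

It remains to check that $d_\eta=(z-1)d_{\eta^\circ}$. The box $(p,1)$ contributes $z-1$. The other boxes of $\eta$ correspond to those of $\eta^\circ$ by $(p,j)\mapsto(1,j-1)$ and, for $i<p$, by $(i,j)\mapsto(i+1,j)$. This correspondence preserves arms and legs.
\end{proof}

\begin{prop}\label{prop:J}
Let $\lambda$ be a partition with $k$ nonzero parts, and put
\[
\nu=(\lambda_k-1,\dots,\lambda_1-1,0,\dots,0).
\]
Let $D$ be the set of shortest representatives of $S_n/S_{n-k}$, where $S_{n-k}$ permutes the first $n-k$ positions. Then
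\[
J_\lambda=(t-1)^k\sum_{w\in D}T_w\Phi^kF_\nu .
\]
\end{prop}

\begin{proof}
The composition $\mu=\Phi^k\nu$ is the increasing rearrangement of $\lambda$, and $\Phi^kF_\nu=d_\nu E_\mu$. Put $g=\sum_{w\in D}T_wE_\mu$. We have $T_iE_\mu=tE_\mu$ whenever $s_i\mu=\mu$. So $g$ is a multiple of $\sum_{w\in S_n}T_wE_\mu$, and hence $T_ig=tg$ for all $i$. Thus $g$ is symmetric. By \eqref{eq:evT} it vanishes at $\ol\gamma$ whenever $|\gamma|\le|\lambda|$ and $\gamma^+\ne\lambda$. By Theorem \ref{thm:P}, $g$ is a multiple of $P_\lambda$.

Let $m_j$ be the multiplicity of $j$ in $\lambda$, and put
\[
M=\prod_{j\ge1}\prod_{h=1}^{m_j}\frac{t^h-1}{t-1}.
\]
Then $g=M\sum_uT_uE_\mu$, where $u$ runs over the shortest coset representatives for the stabilizer of $\mu$. By Theorem \ref{thm:E} we have $E_\mu\equiv\kappa_\mu x^\mu$ modulo $\mathcal L_\lambda$. By \eqref{eq:mon}, each $T_i$ creates at most one inversion. So $x^\lambda$ arises only from the longest $u$, and there with coefficient $t^{\ell(u)}\kappa_\mu=\kappa_\lambda$. Hence $g=MP_\lambda$.

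Finally, we check that $c_\lambda=(t-1)^kMd_\nu$. The boxes at the ends of the rows of $\lambda$ contribute $(t-1)^kM$ to $c_\lambda$. For $j<\lambda_i$, the box $(k+1-i,j)$ of $\nu$ has arm $a_\lambda(i,j)-1$ and leg
\[
\#\{h<i:\lambda_h=\lambda_i\}+\#\{h:j\le\lambda_h<\lambda_i\}.
\]
After reversing each block of equal rows, this is $l_\lambda(i,j)$. So the remaining boxes of $\lambda$ contribute $d_\nu$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
We assume Theorem \ref{thm:C}, which is proved in \S\ref{sec:games}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:B} and \eqref{eq:TB}, the operators $\Phi$ and $T_i$ act on the $B_\zeta$ with coefficients in $R$. The scalars $z-1$ and $t-1$ in Proposition \ref{prop:F} lie in $R_1$, and $R_dR_e\subseteq R_{d+e}$. By induction on $|\eta|$ we get
\begin{equation}\label{eq:FB}
F_\eta\in\sum_{|\zeta|=|\eta|}R_{|\eta|}\,B_\zeta .
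\end{equation}
Now expand each $B_\zeta$ by Theorem \ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In Proposition \ref{prop:J} we have $|\nu|=|\lambda|-k$. So \eqref{eq:FB} gives $J_\lambda\in\sum_{|\zeta|=|\lambda|}R_{|\lambda|}B_\zeta$, and Theorem \ref{thm:C} applies again.
\end{proof}

\section{Bar games}\label{sec:games}

\subsection{The critical box and traverses}
Throughout this section $\eta\ne0$, $m=\max_i\eta_i$, and $k$ is the least index with $\eta_k=m$. Following \cite{NSS}, we call $(k,m)$ the \emph{critical box}, and we write $\eta^*$ for the result of removing it. We also put
\[
\sigma(\eta)=(\underbrace{m-1,\dots,m-1}_{k-1},m,\dots,m),\qquad \sigma(0)=0,
\]
and we compare compositions coordinatewise. Let $e_k$ be the $k$th unit vector.

\begin{lem}\label{lem:trav}
Consider a traverse from $\eta$ to $\gamma$.
\begin{enumerate}
\item In column $j$, row $k$ has at most $j-1$ boxes. No other row is ever shortened.
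\item We have $|\gamma|=|\eta|-1$ and $\sigma(\gamma)\le\sigma(\eta)-e_k$.
\item If there is no swap, then $\gamma=\eta^*$ and the number of blocked cells is $n-1-l_\eta(k,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Row $k$ starts empty and gains one box at each change of column. A swap shortens row $k$ and lengthens the other row. This proves (1).

In all, $m$ boxes are removed and $m-1$ are added, so $|\gamma|=|\eta|-1$. By (1), row $k$ ends with at most $m-1$ boxes, and so does any row that takes part in a swap. Hence $\gamma_i\le m-1$ for $i\le k$, and $\gamma_i\le m$ for $i>k$. So either all parts of $\gamma$ are less than $m$, or its critical box lies in column $m$ below row $k$. This proves (2).

If there is no swap, then row $k$ has exactly $j-1$ boxes in column $j$. A cell $(i,j)$ outside $\eta$ is then blocked if and only if $j=\eta_i+1$. The number of such cells preceding $(k,m)$ is
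\[
\#\{i<k:\eta_i\le m-2\}+\#\{i>k:\eta_i\le m-1\}=n-1-l_\eta(k,m).\qedhere
\]
\end{proof}

\subsection{Bar games and the proof of Theorem \ref{thm:C}}\label{sec:PfC}
Grouping games by their first traverse shows that Theorem \ref{thm:D} is equivalent to the recursion
\begin{equation}\label{eq:step}
B_\eta=\sum_{\tau}w(\tau)\,B_{\gamma(\tau)}.
\end{equation}
Here $\tau$ runs over the traverses of $\eta$, $\gamma(\tau)$ is the result of $\tau$, and $w(\tau)$ is the weight \eqref{eq:wt}. We prove \eqref{eq:step} in \S\ref{sec:trans}. First we deduce Theorem \ref{thm:C} from it.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show by induction on $|\eta|$ that
\[
B_\eta\in\sum_{\beta\le\sigma(\eta)}R_{|\eta|-|\beta|}\,\nw{x}^\beta ,
\]
where $R_d=R$ for $d\le0$. This is clear for $\eta=0$.

Otherwise, consider a term $c\,\nw{x}^\beta$ of some $B_{\gamma(\tau)}$ in \eqref{eq:step}. By induction and Lemma \ref{lem:trav}(2), we have $c\in R_{|\eta|-1-|\beta|}$ and $\beta+e_k\le\sigma(\eta)$. In particular $\beta_k\le m-1$. If $\tau$ has $p$ blocked cells, then $u=q^{m-1-\beta_k}t^p$ therefore lies in $R$, and $u-1$ lies in $R_1$. From $q^{\beta_k}x_k\nw{x}^\beta=\nw{x}^{\beta+e_k}+\nw{x}^\beta$ we get
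\[
w(\tau)\nw{x}^\beta=
\begin{cases}
u\,\nw{x}^{\beta+e_k}+(u-1)\nw{x}^\beta&\text{if $\tau$ has no swap},\\
u(t-1)^s\big(\nw{x}^{\beta+e_k}+\nw{x}^\beta\big)&\text{if $\tau$ has $s\geq1$ swaps}.
\end{cases}
\]
In both cases $\nw{x}^{\beta+e_k}$ has its coefficient in $R$, and $\nw{x}^\beta$ has its coefficient in $R_1$. Multiplying by $c$ completes the induction.
\end{proof}

\subsection{The transition formula and the proof of Theorem \ref{thm:D}}\label{sec:trans}
Define
\[
X=\Phi T_1\cdots T_{n-1},\qquad Z=T_{n-1}^{-1}\Phi,\qquad W_{k,m}=T_k\cdots T_{n-1}X^{m-1}.
\]
The next lemma is the sliding step mentioned in the introduction.

\begin{lem}\label{lem:slide}
The following identities hold.
\begin{enumerate}
\item $T_iW_{k,m}=W_{k,m}T_{i'}$, where $i'=i$ if $i<k-1$, and $i'=i-1$ if $i>k$.
\item $\Phi W_{k+1,m}=W_{k,m}Z$ for $k<n$.
\item $\Phi W_{1,m-1}=W_{n,m}$ for $m\geq2$.
\end{enumerate}
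\end{lem}

\begin{proof}
The braid relations give $T_i\,T_k\cdots T_{n-1}=T_k\cdots T_{n-1}\,T_{i'}$ in both cases of (1). For $j\le n-2$, they combine with \eqref{eq:aff} to give
\[
T_jX=\Phi T_{j+1}T_1\cdots T_{n-1}=XT_j .
\]
Since $i'\le n-2$, this proves (1). By \eqref{eq:aff},
\[
ZX=T_{n-1}^{-1}\Phi^2T_1\cdots T_{n-1}=\Phi^2T_2\cdots T_{n-1}=\Phi T_1\cdots T_{n-2}\Phi=XZ .
\]
Hence
\[
\Phi W_{k+1,m}=T_k\cdots T_{n-2}\Phi X^{m-1}=T_k\cdots T_{n-1}ZX^{m-1}=W_{k,m}Z,
\]
which is (2). Both sides of (3) equal $X^{m-1}$.
\end{proof}

Let $\hat\eta=(\eta_1,\dots,\eta_{k-1},\eta_{k+1},\dots,\eta_n,0)$, and put
\[
U_\eta=t^{m-|\eta|}\,W_{k,m}B_{\hat\eta}.
\]

\begin{thm}\label{thm:trans}
For $\eta\ne0$ we have $B_\eta=q^{m-1}x_kU_\eta-B_{\eta^*}$.
\end{thm}

\begin{proof}
We use induction on $|\eta|$ and, for fixed $|\eta|$, on the number of inversions.

\emph{Case 1: $\eta_i>\eta_{i+1}$ for some $i$.} Put $\zeta=s_i\eta$, so that $B_\eta=\Tb_iB_\zeta$. Note that $i\ne k-1$. We apply $\Tb_i$ to the formula for $\zeta$.

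Suppose that $i=k$. Then $\zeta$ has critical box $(k+1,m)$, and $\hat\zeta=\hat\eta$. By \eqref{eq:x},
\[
\Tb_kx_{k+1}U_\zeta=x_kT_kU_\zeta=x_kU_\eta .
\]
Also $\zeta^*_k\le m-1=\zeta^*_{k+1}$ and $s_k\zeta^*=\eta^*$, so $\Tb_kB_{\zeta^*}=B_{\eta^*}$.

Suppose that $i\ne k$. Then $\zeta$ has critical box $(k,m)$, and $\Tb_i$ commutes with $x_k$. With $i'$ as in Lemma \ref{lem:slide}(1), we have $\Tb_{i'}B_{\hat\zeta}=B_{\hat\eta}$. That lemma gives $\Tb_iU_\zeta=U_\eta$. Again $\Tb_iB_{\zeta^*}=B_{\eta^*}$.

\emph{Case 2: $\eta$ is weakly increasing.} If $\eta=e_n$, the formula reads $\Phi1=x_n-1$. Otherwise $\eta=\Phi\zeta$, where $\zeta=(m-1,\eta_1,\dots,\eta_{n-1})$ is nonzero. We apply $\Phi$ to the formula for $\zeta$.

Suppose that $k=n$, so that $m\geq2$. Then $\zeta$ has critical box $(1,m-1)$, and we have $\hat\zeta=\hat\eta$ and $\Phi\zeta^*=\eta^*$. Lemma \ref{lem:slide}(3) gives $\Phi U_\zeta=U_\eta$. Since $\Phi x_1=qx_n\Phi$, we obtain the formula for $\eta$.

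Suppose that $k<n$. Then $\zeta$ has critical box $(k+1,m)$, and again $\Phi\zeta^*=\eta^*$. The composition $\Phi\hat\zeta$ ends in $(0,m)$, and $s_{n-1}\Phi\hat\zeta=\hat\eta$. Hence
\[
B_{\hat\eta}=\Tb_{n-1}\Phi B_{\hat\zeta}=tZB_{\hat\zeta}.
\]
By Lemma \ref{lem:slide}(2),
\[
\Phi U_\zeta=t^{m-|\eta|+1}W_{k,m}ZB_{\hat\zeta}=U_\eta .
\]
Since $\Phi x_{k+1}=x_k\Phi$, we obtain the formula for $\eta$.
\end{proof}

\begin{lem}\label{lem:U}
We have $U_\eta=\sum_\tau t^{p(\tau)}(t-1)^{s(\tau)}B_{\gamma(\tau)}$. Here $\tau$ runs over the traverses of $\eta$, and $p(\tau)$ and $s(\tau)$ are its numbers of blocked cells and of swaps.
\end{lem}

\begin{proof}
We apply the factors of $W_{k,m}$ to $B_{\hat\eta}$ one at a time, using \eqref{eq:B} and \eqref{eq:TB}. Regard each composition that occurs as the rows labelled $i\ne k$, in their original order, with a row labelled $k$ inserted in a moving position. At the start, row $k$ is empty and in the last position.

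Each factor $T_h$ finds row $k$ in position $h+1$ and moves its label to position $h$, past some row $i$. If row $k$ is not longer than row $i$, then by \eqref{eq:TB} both rows keep their lengths and the coefficient is $t$. If row $k$ is longer, there are two terms. In one the rows keep their lengths, with coefficient $1$. In the other they exchange lengths, with coefficient $t-1$. Each factor $\Phi$ finds row $k$ in the first position, moves it to the last, and adds a box to it.

In the $j$th string of factors $T_h$, row $k$ passes the other rows from bottom to top. It passes all of them if $j<m$, and those with $i>k$ if $j=m$, and it ends in position $k$. So the factors $T_h$ correspond, in order, to the cells $(i,j)$ with $i\ne k$ that precede $(k,m)$.

These cells include all $|\eta|-m$ boxes of $\eta$ outside row $k$. At such a box $(i,j)$, row $k$ has at most $j-1$ boxes and row $i$ has at least $\eta_i\geq j$, just as in Lemma \ref{lem:trav}(1). So nothing changes and the coefficient is $t$. These coefficients cancel the factor $t^{m-|\eta|}$ in $U_\eta$. At the remaining cells the choices are exactly those of a traverse.
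\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Substitute Lemma \ref{lem:U} into Theorem \ref{thm:trans}. By Lemma \ref{lem:trav}(3), the term $-B_{\eta^*}$ combines with the traverse that has no swap. The result is \eqref{eq:step}.
\end{proof}

\section{The Jack limit and sharpness}\label{sec:jack}

\subsection{The Jack limit}
Put $\alpha=1/r$ and $\tilde\gamma_i=-\gamma_i-r\rho_i(\gamma)$. The polynomials of \cite[\S\S2--3]{NSS} are characterized as follows.
\begin{itemize}
\item $F^{r\delta}_\eta(y)$ has degree $|\eta|$ and vanishes at $\tilde\gamma$ for $\gamma\ne\eta$, $|\gamma|\le|\eta|$. Its coefficient of $y^\eta$ is $\prod_{b\in\eta}(\alpha(a_\eta(b)+1)+l_\eta(b)+1)$.
\item $J^{r\delta}_\lambda(y)$ is symmetric of degree $|\lambda|$ and vanishes at $\tilde\mu$ for partitions $\mu\ne\lambda$, $|\mu|\le|\lambda|$. Its coefficient of $y^\lambda$ is $\prod_{b\in\lambda}(\alpha a_\lambda(b)+l_\lambda(b)+1)$.
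\item $y^{\underline\eta}$ is $y^\eta$ plus terms of lower degree, and vanishes at $\tilde\gamma$ for $|\gamma|<|\eta|$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Substitute $q=1+\varepsilon$, $t=1+r\varepsilon$, $x_i=1+\varepsilon y_i$, and let $\varepsilon\to0$. In the coordinates $y$, the node $\ol\gamma$ tends to $\tilde\gamma$, and $\varepsilon^{-|\gamma|}\nw{x}^\gamma$ tends to $(y)_\gamma$. If $c\in R_d$, then $\varepsilon^{-d}c$ tends to a polynomial in $\N[r]$ of degree at most $d$, that is, to an element of $\alpha^{-d}\N[\alpha]$.

By Theorems \ref{thm:A}--\ref{thm:C}, the polynomials
\[
\varepsilon^{-2|\lambda|}J_\lambda,\qquad \varepsilon^{-2|\eta|}F_\eta,\qquad \varepsilon^{-|\eta|}B_\eta
\]
therefore have limits, and the vanishing conditions pass to these limits. Comparing leading coefficients identifies the first two limits as $r^{|\lambda|}J^{r\delta}_\lambda$ and $r^{|\eta|}F^{r\delta}_\eta$.

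By \eqref{eq:wt} and Lemma \ref{lem:trav}(3), the weight of a traverse divided by $\varepsilon$ tends to
\[
y_k+m-1+r\big(n-1-l_\eta(k,m)\big),\qquad r,\qquad\text{or}\qquad 0,
\]
according as it has no swap, one swap, or several. Only the game without swaps contributes to the top degree of the third limit, and it contributes $y^\eta$. With \eqref{eq:van}, this identifies that limit as $y^{\underline\eta}$. The corollary follows by reading off the coefficients of $(y)_\gamma$.
\end{proof}

Each $(y)_\gamma$ is a nonnegative integral combination of monomials of degree at most $|\gamma|$, so Corollary \ref{cor:E} implies \cite[Theorems A--C]{NSS}. A traverse whose only swap is at $(i,j)$ changes $\eta^*$ by moving boxes from row $k$ until row $i$ has length $j-1$. The possible new lengths are those greater than $\eta_i$ and at most $m-2$ if $i<k$, or at most $m-1$ if $i>k$. These are the nontrivial glissades, so the limit of Theorem \ref{thm:D} is \cite[Theorem D]{NSS}.

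\subsection{The normalization and the basis}
Theorems \ref{thm:A} and \ref{thm:B} do not rely on any surplus power of $q$ or $t$. Indeed, $(T_if)(0)=tf(0)$ and $(\Phi f)(0)=-f(0)$. So Propositions \ref{prop:F} and \ref{prop:J} give
\[
F_\eta(0)=-(zt^{n-p}-1)F_{\eta^\circ}(0),\qquad J_\lambda(0)=(-1)^kF_\nu(0)\prod_{j=n-k+1}^n(t^j-1),
\]
in the notation used there. These constant terms are divisible by neither $q$ nor $t$. Thus $\kappa_\eta$ and $\kappa_\lambda$ are the smallest monomial factors that make all coefficients polynomial.

The Newton basis is optimal among product bases in the following sense.

\begin{prop}
Fix real $q,t>1$. Let $f_0,f_1,\dots$ be real polynomials in one variable with positive leading coefficients and $\deg f_j=j$. Then every $J_\lambda$ is a nonnegative combination of the products $\prod_if_{\gamma_i}(x_i)$ if and only if every $\nw{z}_m$ is a nonnegative combination of the $f_j(z)$.
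\end{prop}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:A}. For the converse, take $\lambda=(m,\dots,m)$. Then $E_\lambda=\Phi^{mn}1=\prod_i\nw{x_i}_m$ is symmetric, so it equals $P_\lambda$. Now consider the coefficient of $f_j(x_1)f_m(x_2)\cdots f_m(x_n)$ in $J_\lambda$.
\end{proof}

\subsection{Ordinary monomials}
By Theorem \ref{thm:E}, each homogeneous polynomial $f$ of degree $d$ is the top degree part of a unique element $\Xi(f)$ of $\mathcal V_d$. The literal two-parameter analogue of a bar monomial is $\Xi(x^\eta)$. It is not positive.

\begin{prop}\label{prop:fail}
Let $n=3$, and expand $\Xi(x_1^3)$ in powers of the $x_i-1$. The coefficient of $(x_1-1)^3$ is $1$, while the coefficient of $(x_2-1)(x_3-1)$ is $-(t-1)^2/t^2$.
\end{prop}

\begin{proof}
Put $Y=t^{1-n}\Delta^{-1}\Tb_{n-1}\cdots\Tb_1$. By \cite[Theorem 3.9]{Kn1}, the top degree part of $E_\eta$ is an eigenvector of $Y$ with eigenvalue $\ol\eta_1$. Since $(x_1-\ol\eta_1)E_\eta$ lies in $\mathcal V_{|\eta|+1}$, it follows by linearity that
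\[
\Xi(x_1f)=x_1\Xi(f)-\Xi(Yf)
\]
for all homogeneous $f$; compare \cite[Theorem 5.1]{Kn1}.

Take $f=x_1^2$. The polynomial $x_1\Xi(x_1^2)$ has no term divisible by $x_2x_3$. The polynomial $\Xi(Yx_1^2)$ has degree $2$. So the required coefficient is minus that of $x_2x_3$ in $Yx_1^2$, which is $-t^{-2}$ times that of $x_1x_2$ in $\Tb_2\Tb_1x_1^2$. Now
\[
\Tb_1x_1^2=x_2^2-(t-1)(x_1x_2+x_1^2),\qquad \Tb_2(x_1x_2)=x_1x_3-(t-1)x_1x_2 .
\]
Neither $\Tb_2x_2^2$ nor $\Tb_2x_1^2$ contains $x_1x_2$. Hence the coefficient of $x_1x_2$ in $\Tb_2\Tb_1x_1^2$ is $(t-1)^2$.
\end{proof}

The negative coefficient has order two in $t-1$, so it is invisible in the Jack limit.

\end{document}
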